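\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\ad}{a^\dagger}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Ent}{\operatorname{Ent}}
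\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\SP}[2]{\langle #1|#2\rangle}

\begin{document}

\title[Decay rate and renormalized mass in the Pauli-Fierz model]{The Exact Decay Rate and the Renormalized Mass of a Bound Electron in the Pauli-Fierz Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact exponential decay rate of the ground state of a spinless electron that is minimally coupled to the quantized radiation field and bound by a potential vanishing at infinity. The rate is the unique $\kappa>0$ for which the energy of the free dressed electron at the imaginary momentum $i\kappa$ equals the ground state energy. For a small binding energy $b$ it is asymptotic to $\sqrt{2mb}$, where $m$ is the renormalized mass, whereas the known upper bounds contain the bare mass. We further prove that the mass defined by the curvature of the energy-momentum relation equals the one defined by binding energies in slowly varying potentials. The main tool is a hypercontractivity bound for a non-self-adjoint Feynman-Kac semigroup. The charge and the ultraviolet cutoff are arbitrary, the photons are massless, and no infrared regularization is imposed.
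\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{General introduction}

\noindent
In the Pauli-Fierz model a non-relativistic electron is minimally coupled to the quantized electromagnetic field. Let the electron have bare mass one and let a potential vanishing at infinity bind it with binding energy $b>0$. Then the ground state is known to decay at every exponential rate below $\sqrt{2b}$. Without the field this exponent is exact. With the field the electron has to carry a photon cloud into the forbidden region, so there is no reason for the bare mass to give the right answer. In this article we show that an exact rate exists and we identify it. We then express it, together with the binding energy of a weakly bound atom, in terms of the renormalized mass.

Our method comes from the work of Hiroshima and Matte on the renormalized Nelson model \cite[\S3.1]{HM}. They observe that a factorized, operator-valued Feynman-Kac integrand absorbs an exponential of the boson number. This makes the semigroup hypercontractive for massive bosons, and a theorem of Gross \cite{Gross} then produces a ground state. We apply this idea to the Pauli-Fierz fiber Hamiltonian at {\em imaginary} total momentum, which is not self-adjoint and has no Rayleigh-Ritz principle. The natural upper bound on the ground state involves the spectral radius of its semigroup. The natural lower bound involves the growth of a single vacuum expectation value. Hypercontractivity forces the two quantities to agree.

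The following data are fixed throughout the article.
\begin{enumerate}
\item[$\bullet$] The one-photon space $\fh:=\{f\in L^2(\RR^3,\CC^3):k\cdot f(k)=0\text{ a.e.}\}$ and the bosonic Fock space $\sF$ over $\fh$, with vacuum $\Omega$ and field operators $\vp(f)=a(f)+\ad(f)$. We put $\omega(k):=|k|$, $\Hf:=\Id\Gamma(\omega)$, $\Pf:=\Id\Gamma(k)$, and $N:=\Id\Gamma(1)$.
\item[$\bullet$] A charge $\fe\in\RR$ and a bounded, measurable, radial cutoff function $\chi:\RR^3\to\RR$ with compact support, for instance $\chi=1_{\{|k|\le\Lambda\}}$. With the standard basis $\mathbf e_1,\mathbf e_2,\mathbf e_3$ we set
\[
g(k):=\frac{\fe\chi(k)}{\sqrt{2(2\pi)^3|k|}},\quad
G_j(k):=g(k)\Big(\mathbf e_j-\frac{k_jk}{|k|^2}\Big),\quad A_j(x):=\vp(ie^{-ik\cdot x}G_j).
\]
The factor $i$ is a convention and can be removed by the unitary $\Gamma(i)$.
\item[$\bullet$] A real potential $V$ in the Kato class \cite{AS} with $V(x)\to0$ as $|x|\to\infty$. The main example is $V(x)=-Z/|x|$.
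\end{enumerate}
The Pauli-Fierz operator is defined in $L^2(\RR^3,\sF)$ as the form sum
\[
H^V:=\tfrac12(-i\nabla-A(x))^2+\Hf+V,\qquad E^V:=\inf\spec H^V.
\]
The fibers of the translation invariant operator $H^0$ are
\[
H(P):=\tfrac12(P-\Pf-A(0))^2+\Hf .
\]
They are m-sectorial for all $P\in\CC^3$, and we put
\[
E(P):=\inf\Re\spec H(P),\qquad \Sigma:=E(0).
\]
For real $P$ this is the energy-momentum relation of the dressed electron, and $\Sigma=\inf\spec H^0$ is the ionization threshold. For $z\in\CC$ and a unit vector $\bn\in\RR^3$ we write $E(z):=E(z\bn)$. By rotation invariance this does not depend on $\bn$.

\subsection{Description of Results}

\noindent
Ground states under the binding condition $E^V<\Sigma$, which holds for the Coulomb potential, were constructed in \cite{GLL}. Exponential localization goes back to \cite{BFS,GLL}. Griesemer \cite{Griesemer} obtained every rate below $\sqrt{2(\Sigma-E^V)}$ in the $L^2$-sense, and pointwise bounds can be found in \cite{HH,Matte}. Lower bounds in terms of Agmon distances were recently derived by Hiroshima and Tsujimoto \cite{HT}. Matching upper and lower exponents are classical for Schr\"odinger operators \cite{CS}. To our knowledge they have not been obtained in the present setting for any $\fe\neq0$.

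\begin{thm}[Exact Decay Rate]\label{thmdecay}
Assume that $E^V<\Sigma$ and let $\Phi$ be a ground state eigenvector of $H^V$. Then the equation
\begin{equation}\label{eqkappa}
E(i\kappa)=E^V
\end{equation}
has exactly one solution $\kappa>0$. For every $\ve>0$ there is $C>0$ such that
\[
C^{-1}e^{-(\kappa+\ve)|x|}\le|\SP{\Omega}{\Phi(x)}|\le\|\Phi(x)\|\le Ce^{-(\kappa-\ve)|x|},\quad\text{a.e. }x\in\RR^3.
\]
\end{thm}

\begin{proof}
See Propositions~\ref{proplambda},~\ref{propupper}, and~\ref{proplower}.
\end{proof}

Thus the rate depends on $V$ only through the binding energy $b:=\Sigma-E^V$. Since the real part of $H(is\bn)$ is $H(0)-s^2/2$, we always have $\kappa\ge\sqrt{2b}$. Relations of the type \eqref{eqkappa} between a decay rate and a free energy are familiar for random walks in random potentials; see, e.g., \cite{Flury}.

The renormalized mass is defined by the curvature of $E$ at zero along the real axis. At weak coupling it was studied in \cite{BCFS,FP}. The point of the next theorem is that the same number governs the imaginary axis, although there is no spectral gap.

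\begin{thm}[Decay Rate and Renormalized Mass]\label{thmmass}
There is $m\in[1,\infty)$ such that
\begin{equation}\label{expansion}
E(z)=\Sigma+\frac{z^2}{2m}+O(|z|^{12/5}),\quad z\to0,\ z\in\RR\cup i\RR.
\end{equation}
Consequently, $\kappa=\sqrt{2mb}\,(1+O(b^{1/5}))$ as $b\downarrow0$, uniformly in $V$.
\end{thm}

\begin{proof}
This is shown in Subsection~\ref{ssecexp}.
\end{proof}

For the sharp cutoff and fixed $\fe\ne0$, Futakuchi \cite[Thm.~B]{Futakuchi} proved that $m\ge\Lambda^{8/7-\ve}$ for every $\ve>0$ and large $\Lambda$. Hence the exponent $\sqrt{2b}$ can be too small by an arbitrarily large factor.

Lieb and Loss \cite{LL} proposed to define the renormalized mass through binding energies instead, and Hainzl and Seiringer \cite{HS} computed the leading radiative corrections to both quantities. Lieb and Seiringer \cite{LS} proved for polaron models that the two definitions agree in slowly varying potentials. For the Pauli-Fierz model this is listed as open in \cite[\S1.4]{Futakuchi}.

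\begin{thm}[Equivalence of the Two Masses]\label{thmstatic}
Assume that $|x||V(x)|$ is bounded and put $V_\ve(x):=\ve^2V(\ve x)$. Then, with $m$ as in \eqref{expansion},
\[
\lim_{\ve\downarrow0}\frac{E^{V_\ve}-\Sigma}{\ve^2}=\inf\spec\Big(-\frac{1}{2m}\Delta+V\Big).
\]
In particular, for $V(x)=-Z/|x|$ and $Z\downarrow0$,
\[
\Sigma-E^V=\tfrac12mZ^2(1+o(1)),\qquad\kappa=mZ(1+o(1)).
\]
\end{thm}

\begin{proof}
This is shown in Subsection~\ref{ssecstatic}.
\end{proof}

So the Rydberg energy and the inverse Bohr radius take their textbook form, with the renormalized mass, at every value of the charge.

\begin{rem}
Our proofs rely on positivity and therefore do not cover an electron with spin. We also make no claim about the subexponential factor in Theorem~\ref{thmdecay}.
\end{rem}

\subsection*{Organization of the Article}
\begin{enumerate}
\item[$\bullet$] Section~\ref{secdefs} recalls the Feynman-Kac formulas and estimates the influence of soft photons.
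\item[$\bullet$] Section~\ref{secimag} contains the hypercontractivity argument.
\item[$\bullet$] The decay estimates are proved in Section~\ref{secdecay}.
\item[$\bullet$] Section~\ref{secmass} deals with the renormalized mass.
\item[$\bullet$] Two technical proofs are placed in the appendices.
\end{enumerate}

\section{Definitions and Preliminary Results}\label{secdefs}

\noindent
Unless further dependences are indicated, constants $c,C,\ldots$ are positive and depend only on $\fe$ and $\chi$. We abbreviate $q:=\sum_j\|G_j\|^2$ and $A:=A(0)$.

\subsection{Fock Space and $\mathcal Q$-Space}

\noindent
We denote exponential vectors by $\epsilon(f)$ and Weyl operators by $\sW(f)=e^{\ad(f)-a(f)}$. Let $\fr:=\{f\in\fh:\overline{f(k)}=f(-k)\}$. We identify $\sF$ with $L^2(\mathcal Q,\nu)$, where $\nu$ is a probability measure, $\Omega=1$, and each $\vp(f)$ with $f\in\fr$ is a centered Gaussian variable of variance $\|f\|^2$. With our convention for $A$, it is the electric field that becomes diagonal, as in \cite{Hi00}. We use the following standard facts \cite{Simon}.
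\begin{enumerate}
\item[$\bullet$] Second quantizations of reality preserving contractions preserve positivity, and $e^{-t\Hf}$ improves positivity for $t>0$.
\item[$\bullet$] For $f\in\fr$ we have $\epsilon(f)=e^{\vp(f)-\|f\|^2/2}$. Moreover, $\sW(f)$ is a Cameron-Martin translation followed by multiplication with a strictly positive function.
\item[$\bullet$] (Nelson) For $r>0$, $e^{-rN}$ is a contraction from $L^2$ to $L^p$ with $p=1+e^{2r}$.
\end{enumerate}
Since $\|1/\epsilon(f)\|=e^{3\|f\|^2/2}$, two applications of the Cauchy-Schwarz inequality give
\begin{equation}\label{reverse}
\SP{\Omega}{\psi}^2\le e^{3\|f\|^2/2}\|\psi\|\SP{\epsilon(f)}{\psi},\quad f\in\fr,\ \psi\ge0.
\end{equation}

\subsection{Fiber Hamiltonians and Infrared Cutoffs}

\noindent
For $\sigma\in[0,1]$, superscripts $>$ and $<$ refer to the photon modes with $|k|\ge\sigma$ and $|k|<\sigma$. Thus $\sF=\sF^>\otimes\sF^<$, and we regard $\sF^>$ as the subspace $\sF^>\otimes\Omega$. In $\sF^>$ we define
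\[
v_\sigma(P):=P-\Pf^>-A^>,\qquad H_\sigma(P):=\tfrac12v_\sigma(P)^2+\Hf^>,
\]
and we define $E_\sigma$ and $\Sigma_\sigma$ accordingly. The case $\sigma=0$ is the original model. For $z\in\RR$, let $H^{(z)}(P)$ be the operator in $\sF$ obtained from $H(P)$ by replacing $A$ with $A^>+zA^<$.

For real $P$ the fiber operators are self-adjoint on $\mathcal D(\Hf)\cap\mathcal D(\Pf^2)$ \cite{Hi07,LMS}. Hence the finite particle vectors with compactly supported components form a core, which we call $\sD$ (or $\sD^>$ in $\sF^>$). In $P\in\CC^3$ the operators form entire families of type (B) \cite{Kato}. Their semigroups are analytic, so the spectral mapping theorem gives
\begin{equation}\label{deflambda}
\lambda_\sigma(|\xi|):=-E_\sigma(i|\xi|)=\lim_{t\to\infty}\frac1t\log\|T^\xi_{\sigma,t}\|,\quad\text{where}\quad T^\xi_{\sigma,t}:=e^{-tH_\sigma(-i\xi)},
\end{equation}
for $\xi\in\RR^3$. We drop the index $\sigma$ when it is zero. As $g^2\le C/|k|$, we have
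\begin{align}
\|A^<\psi\|^2&\le C_0\sigma\SP{\psi}{(\Hf^<+\sigma)\psi},\label{Asoft}\\
\SP{\psi}{H(P)\psi}&\le\SP{\psi}{H_\sigma(P)\psi}+C\sigma^2\|\psi\|^2,\quad\psi\in\sF^>,\ P\in\RR^3.\label{softvac}
\end{align}

\subsection{Feynman-Kac Formulas}

\noindent
Let $\fh_{\mathrm E}:=L^2(\RR,\fh)$, with the real subspace given by $\overline{f(k_0,k)}=f(-k_0,-k)$. The isometries
\[
(\iota_tf)(k_0,k):=e^{-itk_0}\Big(\frac{\omega(k)}{\pi(\omega(k)^2+k_0^2)}\Big)^{1/2}f(k)
\]
from $\fh$ to $\fh_{\mathrm E}$ preserve reality and satisfy $\iota_s^*\iota_t=e^{-|s-t|\omega}$. Let $B$ be a standard Brownian motion in $\RR^3$ with law $\PP$. For an interval $I$ we put
\[
K_I(x):=\sum_{j=1}^3\int_I\iota_s\big(e^{-ik\cdot(x+B_s)}G_j\big)\Id B_{j,s},
\]
and we abbreviate $K_I:=K_I(0)$ and $K_t(x):=K_{[0,t]}(x)$. These vectors are real. The norms of $K_I(x)$, $K_I^>(x)$, and $K_I^<(x)$ do not depend on $x$. They depend only on the increments of $B$ in $I$ and are invariant under orthogonal transformations of $B$. Define the contractions
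\begin{align}
W_t(x)&:=\Gamma(\iota_0)^*\sW(K_t(x))\Gamma(\iota_t)\nonumber\\
&\phantom{:}=e^{-\|K_t\|^2/2}e^{\ad(\iota_0^*K_t(x))}e^{-t\Hf}e^{-a(\iota_t^*K_t(x))},\label{factor}
\end{align}
where the second formula is read on exponential vectors. Put $S_t:=W_t(0)e^{-i\Pf\cdot B_t}$. Hiroshima's formulas \cite{Hi97,Hi07} (see also \cite[Ch.~7]{LHB}) state that
\begin{align}
(e^{-tH^V}\Psi)(x)&=\EE\big[e^{-\int_0^tV(x+B_s)\Id s}W_t(x)\Psi(x+B_t)\big],\quad\text{a.e. }x,\label{FK}\\
e^{-tH(P)}&=\EE\big[e^{iP\cdot B_t}S_t\big].\label{FKfiber}
\end{align}
Both sides of \eqref{FKfiber} are entire in $P$, so it holds for $P\in\CC^3$. The same formula holds for $H_\sigma(P)$ with $S_t^>$, and for $H^{(z)}(P)$. In particular,
\[
Z_{\sigma,t}(\xi):=\SP{\Omega}{T^\xi_{\sigma,t}\Omega}=\EE\big[e^{\xi\cdot B_t-\|K_t^>\|^2/2}\big]\ge e^{-qt/2},
\]
by Jensen's inequality. Since $V$ is in the Kato class \cite{AS},
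\begin{equation}\label{Kato}
\sup_x\EE\big[e^{p\int_0^t|V(x+B_s)|\Id s}\big]<\infty,\quad p,t>0.
\end{equation}

For $t>0$ the operators $W_t(x)$ and $S_t$ improve positivity pathwise \cite{Hi00}. Indeed, the translation in $\sW(K_t(x))$ maps $\Gamma(\iota_t)\psi$ to $\Gamma(\iota_t)\psi'$ with a translate $\psi'$ of $\psi$, and $\Gamma(\iota_0)^*\Gamma(\iota_t)=e^{-t\Hf}$ improves positivity. By \eqref{FK} and the Perron-Frobenius theorem, a ground state of $H^V$ is a multiple of a strictly positive function on $\RR^3\times\mathcal Q$.

Finally, suppose that $f$ lies in the closed span of the spaces $\iota_s\fh^>$ with $s\le u$, and $f'$ in that of the spaces with $s\ge u'$, where $u\le u'$. Then $\iota_{u'}^*f=e^{-(u'-u)\omega}\iota_u^*f$ and $\SP{f}{f'}=\SP{\iota_{u'}^*f}{\iota_{u'}^*f'}$. Therefore
\begin{equation}\label{Markov}
\|\iota_{u'}^*f\|\le e^{-\sigma(u'-u)}\|f\|,\qquad|\SP{f}{f'}|\le e^{-\sigma(u'-u)}\|f\|\|f'\|.
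\end{equation}

\subsection{Consequences of Positivity}

\begin{lem}\label{lemdom}
Let $P,\xi\in\RR^3$, $z\in\RR$, and $\sigma\in[0,1]$. Then the norms of $e^{-tH_\sigma(P-i\xi)}$ and $e^{-tH^{(z)}(P-i\xi)}$ are at most $\|T_{\sigma,t}^\xi\|$.
\end{lem}

\begin{proof}
The integrand for $H^{(z)}$ is $e^{\xi\cdot B_t}S_t^>\otimes R$, where $R$ is a random contraction on $\sF^<$ that includes the phase $e^{iP\cdot B_t}$. View $\psi\in\sF$ as an $\sF^<$-valued function on $\mathcal Q^>$ and let $|\psi|$ be its pointwise norm. Testing with a countable dense set of unit vectors in $\sF^<$ shows that $|(S^>_t\otimes R)\psi|\le S_t^>|\psi|$. Now take expectations. The proof for $H_\sigma$ is the same with $\CC$ in place of $\sF^<$.
\end{proof}

Together with \eqref{softvac} the lemma shows that, for real $P$ and $z$,
\begin{equation}\label{diamag}
H_\sigma(P)\ge\Sigma_\sigma,\quad H^{(z)}(P)\ge\Sigma_\sigma,\quad\Sigma_\sigma\le\Sigma\le\Sigma_\sigma+C\sigma^2,\quad\lambda\le\lambda_\sigma.
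\end{equation}
Applying the first bound at the momenta $P\mp\sqrt\tau\,\bn$ we obtain, as in \cite{Futakuchi},
\begin{equation}\label{vbound}
\pm\bn\cdot v_\sigma(P)\le\tau^{-1/2}\big(H_\sigma(P)-\Sigma_\sigma+\tau/2\big),\quad\tau>0,\ |\bn|=1.
\end{equation}

\begin{lem}\label{lemunique}
If $P\in\RR^3$ and $H(P)\psi=\Sigma\psi$ with $\psi\ne0$, then $P=0$ and $\psi$ is a multiple of a strictly positive function. In particular, $\psi$ is unique up to a factor.
\end{lem}

\begin{proof}
By \eqref{FKfiber},
\[
e^{-\Sigma}\|\psi\|^2=\EE\big[e^{iP\cdot B_1}\SP{\psi}{S_1\psi}\big]\le\EE\big[\SP{|\psi|}{S_1|\psi|}\big]\le e^{-\Sigma}\|\psi\|^2.
\]
Hence $|\psi|$ is a ground state of $H(0)$, so it is strictly positive, and $|S_1\psi|=S_1|\psi|$ almost surely. Since $S_1$ improves positivity, $\psi$ has a constant phase. Then $\cos(P\cdot B_1)=1$ almost surely, which means $P=0$.
\end{proof}

\subsection{Exponential Moments for Soft Photons}

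\begin{lem}\label{lemsoft}
There are $c_0,C>0$ such that, for $\sigma\in(0,1]$, $0\le p\le c_0/\sigma$, $\alpha\in\{0,1\}$, and $t>0$,
\[
\EE\big[e^{-\alpha\|K_t^>\|^2/2+p\|K_t^<\|^2/2}\big]\le e^{-\alpha\Sigma_\sigma t+Cp\sigma^2t}.
\]
\end{lem}

\begin{proof}
Put $w:=\Pf+\alpha A^>$ and consider the forms
\[
h_z[\psi]:=\tfrac12\|w\psi\|^2+z\Re\SP{w\psi}{A^<\psi}+\tfrac{z^2}2\|A^<\psi\|^2+\|\Hf^{1/2}\psi\|^2.
\]
By \eqref{Asoft}, $h_z-h_0$ has $h_0$-bound at most $1/2$ on the disc $|z|^2<2c_0/\sigma$, if $c_0$ is small. The associated operators $L_z$ thus form a family of type (B), and $F(z):=\SP{\Omega}{e^{-tL_z}\Omega}$ is holomorphic on this disc. For real $z$, \eqref{FKfiber} gives
\[
F(z)=\EE\big[e^{-\alpha\|K_t^>\|^2/2-z^2\|K_t^<\|^2/2}\big].
\]
So $F$ is a holomorphic function of $z^2$ which for $z^2\ge0$ is the Laplace transform of a positive measure. By Landau's theorem (compare \cite[\S5.3]{HM}) the formula persists for $z=i\sqrt p$. For $\alpha=1$ we have $\frac12w^2+\Hf^>=H_\sigma(-\Pf^<)\ge\Sigma_\sigma$. Hence, in both cases,
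\[
\Re h_{i\sqrt p}\ge\alpha\Sigma_\sigma+(1-\tfrac12C_0p\sigma)\Hf^<-\tfrac12C_0p\sigma^2\ge\alpha\Sigma_\sigma-\tfrac12C_0p\sigma^2,
\]
provided that $C_0c_0\le2$. This bounds $\|e^{-tL_{i\sqrt p}}\|$ and proves the claim.
\end{proof}

\section{The Energy at Imaginary Momentum}\label{secimag}

\subsection{Hypercontractivity}

\noindent
The next proposition is the Pauli-Fierz counterpart of the estimate in \cite[\S3.1]{HM}. In contrast to the Nelson model, $\|K_1\|^2$ is only known to have small exponential moments. We compensate for this by interpolating with $\|W_1\|\le1$.

\begin{prop}\label{prophyper}
Let $\sigma\in(0,1]$ and $\xi\in\RR^3$. Then $T^\xi_{\sigma,1}$ is bounded from $L^2(\mathcal Q^>)$ to $L^p(\mathcal Q^>)$, for some $p>2$.
\end{prop}

\begin{proof}
We work in $\sF^>$ and omit the superscript. Let $r:=\sigma/3$. From $\binom{l+n}{n}e^{-2rl}\le(1-e^{-2r})^{-n}$ we get $\|\ad(f)^ne^{-rN}\|^2\le n!\|f\|^{2n}(1-e^{-2r})^{-n}$. Summing over $n$ gives
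\[
\|e^{\ad(f)}e^{-rN}\|\le\sqrt2\exp\big(\|f\|^2/(1-e^{-2r})\big).
\]
By \eqref{factor},
\[
e^{rN}W_1(0)=e^{-\|K_1\|^2/2}\big(e^{\ad(e^r\iota_0^*K_1)}e^{-rN}\big)e^{\sigma N-\Hf}\big(e^{-rN}e^{-a(\iota_1^*K_1)}\big).
\]
Since $\Hf\ge\sigma N$, this shows $\|e^{rN}S_1\|\le2e^{C_\sigma\|K_1\|^2}$. H\"older's inequality for the spectral measure of $N$ and $\|S_1\|\le1$ now yield
\[
\|e^{\theta rN}S_1\|\le2e^{\theta C_\sigma\|K_1\|^2},\quad\theta\in(0,1).
\]
It\^o's formula gives $\EE\|K_t\|^{2n}\le n(2n-1)q\int_0^t\EE\|K_s\|^{2n-2}\Id s$, and hence $\EE\|K_1\|^{2n}\le(2n-1)!!\,q^n$. So $\EE[e^{\delta\|K_1\|^2}]<\infty$ if $2\delta q<1$. For small $\theta$, \eqref{FKfiber} and the Cauchy-Schwarz inequality therefore show that $e^{\theta rN}T^\xi_{\sigma,1}$ is bounded. Nelson's bound completes the proof.
\end{proof}

The following lemma replaces the theorem of Gross. Its proof is a truncation argument in the spirit of \cite{Gross}; see \cite{Wu} for related results on non-symmetric operators.

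\begin{lem}\label{lemGross}
Let $T$ be a positivity preserving operator on the $L^2$-space of a probability measure, with spectral radius $\rho>0$. Assume that $T$ and $T^*$ are bounded from $L^2$ to $L^p$, for some $p>2$. Then there is $c>0$ such that $\SP{1}{T^n1}\ge c\rho^n$ for infinitely many $n$.
\end{lem}

\begin{proof}
Let $f,f'\ge0$ be unit vectors and $M>0$. Write $Tf=f_1+f_2$ with $f_1:=1_{\{Tf\le M\}}Tf$, and split $T^*f'=f_1'+f_2'$ in the same way. Then $\|f_2\|$ and $\|f_2'\|$ are bounded by $\eta:=C_TM^{1-p/2}$. Positivity gives $\SP{f_1'}{T^nf_1}\le M^2\SP{1}{T^n1}$. Taking the supremum over $f$ and $f'$ we obtain
\[
\|T^{n+2}\|\le M^2\SP{1}{T^n1}+2\eta\|T\|\|T^n\|.
\]
Fix $M$ with $2\eta\|T\|\le\rho^2/4$. As $\|T^n\|^{1/n}\to\rho$, we have $\|T^{n+2}\|\ge\rho^2\|T^n\|/2$ for infinitely many $n$. For these $n$, $M^2\SP{1}{T^n1}\ge\rho^2\|T^n\|/4\ge\rho^{n+2}/4$.
\end{proof}

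Since the adjoint of $T_{\sigma,1}^\xi$ is $T_{\sigma,1}^{-\xi}$, the two results combine to the identity on which everything else rests.

\begin{cor}\label{corvac}
For $\sigma\in(0,1]$ and $\xi\in\RR^3$, $\limsup_{t\to\infty}t^{-1}\log Z_{\sigma,t}(\xi)=\lambda_\sigma(|\xi|)$.
\end{cor}

\subsection{Tilted Path Measures}

\noindent
Let $\mu^\xi_{\sigma,t}$ be the probability measure on paths of length $t$ with density
\[
Z_{\sigma,t}(\xi)^{-1}e^{\xi\cdot B_t-\|K_t^>\|^2/2}
\]
with respect to $\PP$. We write $\Ent$ for the entropy relative to $\PP$ and recall the inequality $\EE_\mu F\le\Ent(\mu)+\log\EE[e^F]$.

\begin{lem}\label{lement}
For $\sigma\in[0,1]$ and $\mu=\mu^\xi_{\sigma,t}$ we have $\Ent(\mu)+\EE_\mu\|K_t^>\|^2\le(2|\xi|^2+q)t$.
\end{lem}

\begin{proof}
By definition,
\[
\Ent(\mu)+\tfrac12\EE_\mu\|K^>_t\|^2=\EE_\mu[\xi\cdot B_t]-\log Z_{\sigma,t}(\xi)<\infty.
\]
Now use $-\log Z_{\sigma,t}(\xi)\le qt/2$ and $2\EE_\mu[\xi\cdot B_t]\le\Ent(\mu)+2|\xi|^2t$.
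\end{proof}

\begin{prop}\label{proplambda}
The function $\lambda$ is continuous, convex, strictly increasing, and unbounded on $[0,\infty)$. Moreover, $\lambda(0)=-\Sigma$ and
\begin{equation}\label{lowerquad}
\lambda(s)\ge-\Sigma+cs^2,\quad s\in[0,1].
\end{equation}
In particular, \eqref{eqkappa} has exactly one positive solution if $E^V<\Sigma$.
\end{prop}

\begin{proof}
The norm $\|T_t^\xi\|$ is the supremum of $\EE[e^{\xi\cdot B_t}\SP{\phi}{S_t\psi}]$ over non-negative unit vectors $\phi,\psi$. It is therefore log-convex in $\xi$. So $\lambda(|\xi|)$ is a finite convex function on $\RR^3$. The bound \eqref{lowerquad} is proved in Appendix~\ref{appdrift}, and the remaining assertions follow from it and convexity.
\end{proof}

\section{Spatial Decay of the Ground State}\label{secdecay}

\noindent
In this section the hypotheses of Theorem~\ref{thmdecay} are in force, $\Phi$ is normalized and positive, and constants may also depend on $V$ and $s$. Recall that $\lambda(\kappa)+E^V=0$. By \eqref{FK} and \eqref{Kato},
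\begin{equation}\label{pointwise}
\|\Phi(x)\|^2\le C\,\EE\|\Phi(x+B_1)\|^2,\quad\text{a.e. }x.
\end{equation}
In particular, $\|\Phi(\cdot)\|$ is essentially bounded.

\subsection{The Upper Bound}

\begin{prop}\label{propupper}
If $0<s<\kappa$, then $\|\Phi(x)\|\le Ce^{-s|x|}$ almost everywhere.
\end{prop}

\begin{proof}
Fix $s'\in(s,\kappa)$ and let $|\xi|=s'$. Conjugation with $e^{i\Pf\cdot x}$ and a Fourier transformation turn $e^{-\xi\cdot x}e^{-tH^0}e^{\xi\cdot x}$ into the direct integral of the operators $e^{-tH(P-i\xi)}$. By Lemma~\ref{lemdom} its norm is at most $\|T_t^\xi\|$. Let $1_y$ be the indicator function of the unit cube centered at $y\in\mathbb Z^3$. Choosing $\xi$ parallel to $y'-y$ we get
\[
\|1_ye^{-t(H^0-E^V)}1_{y'}\|\le e^{2s'}e^{tE^V}\|T_t^\xi\|e^{-s'|y-y'|}.
\]
Here $e^{tE^V}\|T_t^\xi\|\to0$ as $t\to\infty$, because $\lambda(s')+E^V<0$. For fixed $t$, \eqref{FK} and the Cauchy-Schwarz inequality give
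\[
\|1_y(e^{-tH^V}-e^{-tH^0})1_{y'}\|\le C_te^{-s'|y-y'|}\sup_{|x-y|\le1}\EE\big[|e^{-\int_0^tV(x+B_u)\Id u}-1|^2\big]^{1/2}.
\]
The supremum tends to zero as $|y|\to\infty$, by \eqref{Kato} and the decay of $V$. Thus we can fix first $t$ and then $R$ such that
\[
\sum_{y'}e^{s|y-y'|}\|1_ye^{-t(H^V-E^V)}1_{y'}\|\le\tfrac12,\quad|y|\ge R.
\]
Put $u_y:=e^{s\min\{|y|,n\}}\|1_y\Phi\|$, which is bounded in $y$. From $\Phi=e^{-t(H^V-E^V)}\Phi$ we infer $u_y\le\frac12\sup_{y'}u_{y'}$ for $|y|\ge R$. Hence $\sup_yu_y\le e^{sR}$. Let $n\to\infty$ and apply \eqref{pointwise}.
\end{proof}

\subsection{The Lower Bound}

\noindent
Put $\phi(x):=\SP{\Omega}{\Phi(x)}$, which is positive almost everywhere. Since $W_t(x)^*\Omega=e^{-\|K_t\|^2/2}\epsilon(-\iota_t^*K_t(x))$, the relations \eqref{FK} and \eqref{reverse} imply
\begin{equation}\label{basic}
\phi(x)\ge c\,e^{tE^V}\EE\Big[e^{-\int_0^tV(x+B_u)\Id u-\frac12\|K_t\|^2-\frac32\|\iota_t^*K_t\|^2}\phi(x+B_t)^2\Big],
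\end{equation}
for every $t>0$ and a.e.\ $x$. We shall only use countably many $t$. Define
\[
L(r):=\operatorname*{ess\,sup}_{|x|\le r}\max\{0,-\log\phi(x)\}.
\]
This number is finite. Indeed, take $t=1$ in \eqref{basic}. The modulus of the exponent under the expectation has a mean that is bounded in $x$. Moreover, $\PP(\phi(x+B_1)<\delta)\to0$ as $\delta\downarrow0$, uniformly in $|x|\le r$.

\begin{prop}\label{proplower}
If $s>\kappa$, then $\limsup_{r\to\infty}L(r)/r\le s$.
\end{prop}

\begin{proof}
Put $\gamma:=\lambda(s)+E^V>0$, fix $\delta\in(0,1/6)$, and let $\xi:=-sx/|x|$. We bound \eqref{basic} from below by steering the path towards the origin. The path will consist of long tilted blocks, separated by shorter pieces of free Brownian motion which decouple the photons with $|k|\ge\sigma$.

{\em Step 1. The comparison measure.} Let $\sigma\in(0,1]$ and $\ell\ge\ell'>0$ be such that $\vt:=e^{-\sigma\ell'}\le1/2$. Put $\tau:=\ell+\ell'$ and $t:=n\tau$. For $i=1,\dots,n$ let
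\[
I_i:=[(i-1)\tau,(i-1)\tau+\ell],\qquad I_i':=[(i-1)\tau+\ell,i\tau],
\]
and let $\Delta_i$ be the increment of $B$ over $I_i$. With $Z:=Z_{\sigma,\ell}(\xi)$ and $Y:=\sum_i\|K_{I_i}^>\|^2$ we define
\[
\Id\QQ:=Z^{-n}\exp\Big(\xi\cdot\sum_i\Delta_i-\frac Y2\Big)\Id\PP.
\]
Under $\QQ$ the increments in the $2n$ intervals are independent. They have the law $\mu^\xi_{\sigma,\ell}$ on each $I_i$ and are Brownian on each $I'_i$. By Lemma~\ref{lement},
\begin{equation}\label{entQ}
\Ent(\QQ)+\EE_\QQ Y\le Ct.
\end{equation}
Here and in Step~2 the constants do not depend on $\sigma$, $\ell$, $\ell'$, or $n$.

{\em Step 2. The interaction between the blocks.} Write $K_t=J+J'$ with
\[
J:=\sum_iK_{I_i}^>,\qquad J':=K_t^<+\sum_iK^>_{I_i'}.
\]
By \eqref{Markov} and Schur's test,
\[
\|J\|^2\le(1+4\vt)Y,\quad\|\iota_t^*J\|^2\le\vt Y,\quad\Big\|\sum_iK_{I_i'}^>\Big\|^2\le3\sum_i\|K_{I_i'}^>\|^2.
\]
The last sum has $\QQ$-expectation at most $qn\ell'$. Lemma~\ref{lemsoft} with $\alpha=0$ and $p=c_0/\sigma$, the entropy inequality, and \eqref{entQ} give $\EE_\QQ\|K_t^<\|^2\le C\sigma t$. Hence $\EE_\QQ\|J'\|^2\le C(\sigma+\ell'/\ell)t$. The variable
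\[
X:=\tfrac12\|K_t\|^2+\tfrac32\|\iota_t^*K_t\|^2-\tfrac12Y
\]
satisfies $X\le C(\vt Y+Y^{1/2}\|J'\|+\|J'\|^2)$. Its positive part therefore obeys
\[
\EE_\QQ X_+\le C\big(\vt+(\sigma+\ell'/\ell)^{1/2}\big)t.
\]

{\em Step 3. Choice of parameters.} By Corollary~\ref{corvac} and $\lambda_\sigma\ge\lambda$, there are arbitrarily large $\ell$ with $\log Z\ge\ell(\lambda(s)-\gamma/2)$. We can thus fix first $\sigma$, then $\ell'$, and then $\ell$ such that, for all $n$,
\begin{equation}\label{choice}
\QQ(X\le\gamma t/8)\ge7/8,\qquad e^{tE^V}Z^n\ge e^{\gamma t/4}.
\end{equation}
By the orthogonal invariance of $\|K_\ell^>\|$, these choices do not depend on the direction of $x$, and $\EE_\QQ\Delta_i=-d\,x/|x|$ with some $d>0$. Let $n$ be the integer part of $(1-2\delta)|x|/d$. By the law of large numbers, the event on which
\[
\min_{0\le u\le t}|x+B_u|\ge\delta|x|,\qquad|x+B_t|\le3\delta|x|,\qquad\xi\cdot\sum_i\Delta_i\le s|x|
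\]
has $\QQ$-probability tending to one as $|x|\to\infty$. For large $|x|$ we have $|V|\le\gamma/8$ along the paths in this event.

{\em Step 4. Conclusion.} In terms of $\QQ$, the bound \eqref{basic} reads
\[
\phi(x)\ge c\,e^{tE^V}Z^n\,\EE_\QQ\Big[e^{-\int_0^tV(x+B_u)\Id u-X-\xi\cdot\sum_i\Delta_i}\phi(x+B_t)^2\Big].
\]
Restrict the expectation to the two events of Step~3 and use \eqref{choice}. This gives $\phi(x)\ge\frac c2e^{-s|x|-2L(3\delta|x|)}$ for a.e.\ large $x$. As $L$ is finite, there is $C_\delta$ such that
\[
L(r)\le C_\delta+sr+2L(3\delta r),\quad r>0.
\]
We iterate this $j$ times, where $j$ is minimal with $(3\delta)^jr\le1$, and obtain
\[
L(r)\le\frac{sr}{1-6\delta}+2^j(C_\delta+L(1)).
\]
Since $3\delta<1/2$, we have $2^j=o(r)$. Finally, let $\delta\downarrow0$.
\end{proof}

\section{The Renormalized Mass}\label{secmass}

\noindent
With an infrared cutoff $\sigma$ the energy turns out to be holomorphic on a disc of radius of order $\sqrt\sigma$. Removing the cutoff costs only $O(\sigma^{3/2})$ on the real and imaginary axes. The two estimates together leave room for a choice of $\sigma$ depending on the momentum.

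\subsection{Compactness and a Spectral Gap}

\noindent
Gaps of the order of the infrared cutoff are used at weak coupling in \cite{Pizzo,FP}. At arbitrary coupling we get such a gap from the next lemma, which is proved in Appendix~\ref{appcpt}.

\begin{lem}\label{lemcpt}
Let $\sigma_n\downarrow0$, let $P_n\to P$ in $\RR^3$, and let $0\le e_n-\Sigma_{\sigma_n}\le\sigma_n/2$. Suppose that $\psi_n\in\sD^>$ are unit vectors with $\|(H_{\sigma_n}(P_n)-e_n)\psi_n\|\le\sigma_n^2$. Then a subsequence converges in $\sF$ to a solution of $H(P)\psi=\Sigma\psi$.
\end{lem}

\begin{cor}\label{corgap}
For small $\sigma>0$, $\Sigma_\sigma$ is a simple eigenvalue of $H_\sigma(0)$, and the rest of the spectrum lies in $[\Sigma_\sigma+\sigma/2,\infty)$.
\end{cor}

\begin{proof}
Otherwise, along a sequence $\sigma_n\downarrow0$, the spectral subspace of $[\Sigma_{\sigma_n},\Sigma_{\sigma_n}+\sigma_n/2)$ has dimension at least two. It then contains two orthonormal vectors, each with spectral support in an interval of length $\sigma_n^2/2$. Approximate them in the graph norm by vectors in $\sD^>$. Lemma~\ref{lemcpt} produces two orthonormal ground states of $H(0)$, contradicting Lemma~\ref{lemunique}.
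\end{proof}

\subsection{Expansion at Zero Momentum}\label{ssecexp}

\begin{lem}\label{lemanalytic}
For small $\sigma>0$ there is $D_\sigma\in[0,1]$ such that
\[
\big|E_\sigma(z)-\Sigma_\sigma-\tfrac12D_\sigma z^2\big|\le C|z|^4/\sigma,\quad z\in\RR\cup i\RR,\ |z|\le\sqrt\sigma/32.
\]
For real $P$ with $|P|\le\sqrt\sigma/32$, the operator $H_\sigma(P)$ has a normalized ground state $\psi_\sigma(P)$, continuous in $P$, with $\|\psi_\sigma(P)-\psi_\sigma(0)\|\le C|P|/\sqrt\sigma$.
\end{lem}

\begin{proof}
Put $M:=H_\sigma(0)-\Sigma_\sigma$ and $v:=\bn\cdot v_\sigma(0)$, so that $H_\sigma(z\bn)=\Sigma_\sigma+z^2/2+M+zv$. By \eqref{vbound},
\[
\|(M+\sigma)^{-1/2}v(M+\sigma)^{-1/2}\|\le\sigma^{-1/2}.
\]
If $\Re\zeta\le\sigma/4$ and $|\zeta|\ge\sigma/8$, then Corollary~\ref{corgap} gives $\|(M+\sigma)(M-\zeta)^{-1}\|\le8$. For complex $|z|\le\sqrt\sigma/16$, a Neumann series shows that all these $\zeta$ belong to the resolvent set of $M+zv$. It also shows that the Riesz projection $\Pi(z)$ for the circle $|\zeta|=\sigma/8$ is holomorphic and satisfies $\|\Pi(z)-\Pi(0)\|\le16|z|/\sqrt\sigma$.

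Hence the spectrum of $M+zv$ in $\{\Re\zeta\le\sigma/4\}$ consists of one simple eigenvalue $\zeta(z)$. This function is holomorphic, vanishes at $0$, and is bounded by $\sigma/8$. It is even by rotation invariance and real on $\RR$, so it is real on $i\RR$ as well. Therefore $E_\sigma(z)=\Sigma_\sigma+z^2/2+\zeta(z)$ on both axes. Cauchy's estimates give the first claim with $D_\sigma:=1+\zeta''(0)$. We have $D_\sigma\le1$ because $\zeta$ is concave on the real axis, and $D_\sigma\ge0$ by \eqref{diamag}. The vectors $\psi_\sigma(P)$ are obtained by applying the Riesz projections to a ground state of $H_\sigma(0)$ and normalizing.
\end{proof}

\begin{lem}\label{lemIR}
Let $\sigma>0$ be small and $\theta:=1-\sqrt\sigma$. Then, for $P\in\RR^3$ and $s\ge0$,
\begin{align}
E(P)-\Sigma_\sigma&\ge\theta\inf_{Q\in\RR^3}\big(E_\sigma(P-Q)-\Sigma_\sigma+\tfrac12|Q|\big)-C\sigma^{3/2},\label{IRreal}\\
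\theta(\lambda(s)+\Sigma_\sigma)&\ge\lambda_\sigma(\theta s)+\Sigma_\sigma-C\sigma^2.\label{IRimag}
\end{align}
\end{lem}

\begin{proof}
With $z:=(1-\theta)^{-1}=\sigma^{-1/2}$, expanding the squares gives the form identity
\[
H(P)=\theta\big(H_\sigma(P-\Pf^<)+\Hf^<\big)+(1-\theta)H^{(z)}(P)-\tfrac{z-1}{2}(A^<)^2.
\]
By \eqref{Asoft} the last term is at least $-\frac\theta2\Hf^<-C\sigma^{3/2}$. Now \eqref{IRreal} follows from \eqref{diamag} and $\Hf^<\ge|\Pf^<|$.

Next, put $p:=\theta/(1-\theta)$, which is at most $c_0/\sigma$ for small $\sigma$. Since $\|K_t\|^2=\|K_t^>\|^2+\|K_t^<\|^2$, H\"older's inequality yields
\[
Z_{\sigma,t}(\theta\xi)\le Z_{t}(\xi)^\theta\,\EE\big[e^{-\|K_t^>\|^2/2+p\|K_t^<\|^2/2}\big]^{1-\theta}.
\]
We apply Corollary~\ref{corvac} on the left, and $Z_t(\xi)\le\|T_t^\xi\|$ and Lemma~\ref{lemsoft} on the right. This gives \eqref{IRimag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmass}]
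Let $s>0$ be small and $s^{8/5}\le\sigma\le2s^{8/5}$. Then $2s\le\sqrt\sigma/32$, and the quantities $s^4/\sigma$, $\sigma^{3/2}$, and $\sqrt\sigma s^2$ are all $O(s^{12/5})$.

Let $|P|=s$. If $|Q|\ge s^2$, the bracket in \eqref{IRreal} is at least $s^2/2\ge D_\sigma s^2/2$. If $|Q|\le s^2$, it is at least $D_\sigma s^2/2-Cs^{12/5}$ by Lemma~\ref{lemanalytic}. In the other direction, $E(P)\le E_\sigma(P)+C\sigma^2$ by \eqref{softvac}. On the imaginary axis we combine Lemma~\ref{lemanalytic} with \eqref{IRimag} and $\lambda\le\lambda_\sigma$. Using also $|\Sigma-\Sigma_\sigma|\le C\sigma^2$ we arrive at
\[
\big|E(s)-\Sigma-\tfrac12D_\sigma s^2\big|+\big|E(is)-\Sigma+\tfrac12D_\sigma s^2\big|\le Cs^{12/5}.
\]
The choice $s=\sigma^{5/8}$ shows that $|D_\sigma-D_{\sigma'}|\le C\sigma^{1/4}$ for $\sigma\le\sigma'\le2\sigma$. Hence $D_\sigma$ has a limit $D\in[0,1]$ as $\sigma\downarrow0$, and $|D_\sigma-D|\le C\sigma^{1/4}$. By \eqref{lowerquad}, $D>0$. This proves \eqref{expansion} with $m:=1/D$.

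Finally, $b=\lambda(\kappa)+\Sigma$. So $\kappa\to0$ as $b\downarrow0$ by Proposition~\ref{proplambda}, and then $2mb=\kappa^2(1+O(\kappa^{2/5}))$.
\end{proof}

\subsection{Slowly Varying Potentials}\label{ssecstatic}

\begin{lem}\label{lemglobal}
For every $\delta>0$ there is $c_\delta>0$ such that $E(P)-\Sigma\ge c_\delta|P|$ for all real $P$ with $|P|\ge\delta$.
\end{lem}

\begin{proof}
Taking expectations in $P=(P-\Pf-A)+\Pf+A$ shows that $|P|\le C(E(P)+1)$. The function $E(P)-P^2/2$ is concave on $\RR^3$, so $E$ is continuous. It remains to show that $E(P)=\Sigma$ implies $P=0$. If $E(P)=\Sigma$, then \eqref{IRreal} provides momenta $P_\sigma\to P$ with $E_\sigma(P_\sigma)\le\Sigma_\sigma+C\sigma^{3/2}$. Apply Lemma~\ref{lemcpt} with $e_n:=E_{\sigma_n}(P_{\sigma_n})$, and then Lemma~\ref{lemunique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstatic}]
We follow the scheme of Lieb and Seiringer \cite{LS}, but build the trial state from the ground states with infrared cutoff. Conjugation with $e^{i\Pf\cdot x}$ turns $H^{V_\ve}$ into $H(p)+V_\ve(x)$, where $p=-i\nabla$. By Kato's inequality $|x|^{-1}\le\frac\pi2|p|$, we have $|V|\le C_V|p|$.

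{\em Lower bound.} Since $H(p)\ge E(p)$, it suffices after rescaling to estimate the scalar operator
\[
h_\ve:=\ve^{-2}(E(\ve p)-\Sigma)+V.
\]
Given $\eta\in(0,1/2)$, choose $\delta$ such that $E(P)-\Sigma\ge(1-\eta)P^2/2m$ for $|P|\le\delta$. Split $u=u_1+u_2$ with $u_1:=1_{\{|p|\le\delta/\ve\}}u$. By Lemma~\ref{lemglobal} and the Cauchy-Schwarz inequality,
\begin{align*}
\SP{u}{h_\ve u}\ge{}&\SP{u_1}{\big((1-\eta)p^2/2m+V-\eta|V|\big)u_1}\\
&+\SP{u_2}{\big(c_\delta|p|/\ve-(1+1/\eta)|V|\big)u_2}.
\end{align*}
The second term is non-negative for small $\ve$. The first is at least $e(\eta)\|u\|^2$, where $e(\eta)\le0$ is the infimum of the spectrum of the operator appearing in it. The function $e$ is concave and finite near $0$, so $e(\eta)\to e(0)$ as $\eta\downarrow0$.

{\em Upper bound.} Let $u$ be normalized with $\hat u\in C_0^\infty(\RR^3)$. Put $u_\ve(x):=\ve^{3/2}u(\ve x)$ and $\sigma:=\ve^{8/5}$. For small $\ve$ define the unit vector $\Psi$ by $\hat\Psi(P):=\hat u_\ve(P)\psi_\sigma(P)$. By \eqref{softvac} and Lemma~\ref{lemanalytic},
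\[
\SP{\Psi}{H(p)\Psi}\le\Sigma+\tfrac12D_\sigma\ve^2\|\nabla u\|^2+O(\ve^{12/5}).
\]
The same lemma gives $\||p|^{1/2}(\Psi-u_\ve\psi_\sigma(0))\|=O(\ve^{1/2+1/5})$. Since $|V_\ve|\le C_V\ve|p|$, we obtain
\[
\SP{\Psi}{V_\ve\Psi}=\ve^2\SP{u}{Vu}+O(\ve^{11/5}).
\]
Now $D_\sigma\to1/m$, and the functions $u$ considered span a form core for $p^2/2m+V$. This proves the first assertion. The statement on the Coulomb potential follows from it and Theorem~\ref{thmmass}.
\end{proof}

\appendix

\section{Adding a Drift to the Path}\label{appdrift}

\noindent
Here we prove \eqref{lowerquad}. The idea of bounding fluctuations from below by the cost of a linear drift is well known; compare the lower bound on the diffusion constant in \cite{BS}.

For $u\in\RR^3$ with $|u|\le1/2$, let $K_t^u$ be the functional $K_t$ of the path $s\mapsto B_s+su$. Put
\[
h_u(k_0,k):=\frac{\omega^2+k_0^2}{\omega^2+(k_0-k\cdot u)^2},\qquad M_u:=\sum_ju_j\int_0^t\iota_s(e^{-ik\cdot B_s}G_j)\Id s.
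\]
The substitution $k_0\to k_0-k\cdot u$ shows that $\|K_t^u\|^2=\SP{K_t+M_u}{h_u(K_t+M_u)}$. Furthermore,
\[
\|M_u\|^2\le2t|u|^2\int\frac{g^2}{\omega}\Id k,\quad|h_u-1|\le C|u|,\quad|h_u+h_{-u}-2|\le C|u|^2.
\]
Since $M_{-u}=-M_u$, it follows that
\begin{equation}\label{second}
\|K_t^u\|^2+\|K_t^{-u}\|^2-2\|K_t\|^2\le C|u|^2(\|K_t\|^2+t).
\end{equation}
Let $\mu:=\mu^0_{0,t}$. By the Cameron-Martin formula,
\[
\frac{Z_t(\xi)}{Z_t(0)}=e^{t(\xi\cdot u-|u|^2/2)}\,\EE_\mu\Big[e^{(\xi-u)\cdot B_t-(\|K_t^u\|^2-\|K_t\|^2)/2}\Big].
\]
The reflection $B\to-B$ preserves $\mu$ and interchanges $\|K_t^u\|$ and $\|K_t^{-u}\|$. Thus Jensen's inequality, \eqref{second}, and Lemma~\ref{lement} give
\[
Z_t(\xi)\ge Z_t(0)e^{t(\xi\cdot u-C_1|u|^2)},
\]
with some $C_1\ge1$. For $|\xi|\le1$ we may take $u=\xi/2C_1$.

Finally, $t^{-1}\log Z_t(0)\to-\Sigma$. Indeed, $H(0)$ is self-adjoint, and $\SP{\psi}{T_t^0\psi}\le\|\psi\|_\infty^2Z_t(0)$ for all $\psi$ in the dense subspace $L^\infty(\mathcal Q)$. As $\|T_t^\xi\|\ge Z_t(\xi)$, this proves \eqref{lowerquad} with $c=1/4C_1$.

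\section{Proof of the Compactness Lemma}\label{appcpt}

\noindent
We prove Lemma~\ref{lemcpt} by combining a pull-through formula with compactness in Fock space, as in \cite{Gerard,GLL} and \cite[\S\S3.4--3.5]{HM}. For the use of the energy inequality at zero momentum compare \cite{HSi}.

We write $\sigma:=\sigma_n$ and $v:=v_\sigma(P_n)$ and assume $\sigma\le1/2$. For $|k|\ge\sigma$ put
\[
M(k):=H_\sigma(P_n-k)-\Sigma_\sigma,\qquad R(k):=(H_\sigma(P_n-k)+\omega(k)-e_n)^{-1}.
\]
Then $M(k)\ge0$ and $M(k)+\omega/2\le R(k)^{-1}\le M(k)+\omega$. The commutation relations on $\sD^>$ and $\sum_jk_jG_j(k)=0$ give, for a.e.\ $|k|\ge\sigma$,
\begin{equation}\label{pull}
a(k)\psi_n=i\sum_jG_j(k)\otimes R(k)v_j\psi_n+R(k)a(k)(H_\sigma(P_n)-e_n)\psi_n.
\end{equation}
For $|k|<\sigma$ we have $a(k)\psi_n=0$.

Since $\sigma N\le H_\sigma(P_n-k)$ on $\sF^>$, we have $\|(N+1)^{1/2}R(k)\|\le C\sigma^{-3/2}$. So the last term in \eqref{pull} has $L^2(\Id k)$-norm at most $C\sigma^{1/2}$.

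Next, let $k\in\operatorname{supp}\chi$ and let $\bn\perp k$ be a unit vector. The $\bn$-component of the first term in \eqref{pull} is $ig(k)R(k)\,\bn\cdot v\,\psi_n$. Since $\bn\cdot v=\bn\cdot v_\sigma(P_n-k)$, the bound \eqref{vbound} with $\tau=\omega$ gives
\[
\|R(k)^{1/2}\,\bn\cdot v\,R(k)^{1/2}\|\le\omega^{-1/2}.
\]
Moreover, $M(k)\le M(k)+M(-k)=2M(0)+k^2$ and $\SP{\psi_n}{M(0)\psi_n}\le\sigma\le\omega$. Hence $\|R(k)^{-1/2}\psi_n\|^2\le C\omega$. Together with $\|R(k)\|\le2/\omega$, this bounds the first term in \eqref{pull} by $C|\chi(k)|/|k|$, which is square-integrable. In particular, $\SP{\psi_n}{N\psi_n}\le C$.

Let $\ve>0$ and pick $\delta>0$ such that this majorant has $L^2$-norm at most $\ve$ on $\{|k|<\delta\}$. The vectors $v_j\psi_n$ are bounded uniformly in $n$. By the resolvent identity, the maps $k\mapsto R(k)v_j\psi_n$ are therefore Lipschitz continuous on $\{|k|\ge\delta\}\cap\operatorname{supp}\chi$, uniformly in large $n$. So they can be approximated uniformly by step functions on a fixed finite partition $\{U_l\}$ of this set. Let $\pi$ be the projection onto the span of the functions $1_{U_l}G_j$. If the partition is fine enough, then \eqref{pull} shows that, for all large $n$,
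\[
\|(1-\Gamma(\pi))\psi_n\|\le\|\Id\Gamma(1-\pi)^{1/2}\psi_n\|\le3\ve.
\]
The operators $\Gamma(\pi)1_{\{N\le j\}}$ have finite rank, and $\SP{\psi_n}{N\psi_n}$ is bounded. Hence $\{\psi_n\}$ is relatively compact.

By \eqref{softvac}, \eqref{diamag}, and $P_n\to P$ we have $\SP{\psi_n}{H(P)\psi_n}\to\Sigma$. Since $H(P)\ge\Sigma$ and its form is lower semi-continuous, every limit point of $\{\psi_n\}$ solves $H(P)\psi=\Sigma\psi$. \qed

\end{document}
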